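\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\pa}{\partial}
\newcommand{\hp}{\hat{p}}
\newcommand{\pp}{p^{\prime 0}}
\newcommand{\qq}{q^{\prime 0}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Relativistic Vlasov-Maxwell-Boltzmann System]{Lorentz Invariance and
Stability of the Relativistic Vlasov-Maxwell-Boltzmann System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Guo and Strain on global
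existence and rapid decay near Maxwellian for the two-species relativistic
Vlasov-Maxwell-Boltzmann system, in a periodic box and with hard ball interaction.
The post-collisional momenta are never differentiated. Momentum regularity follows
instead from the Lorentz invariance of the collision measure, through a three-line
proof of a form of the chain rule of Cao and Li. The global bound and the decay
then come from two scalar differential inequalities.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction and formulation}

In 2003 Guo \cite{Guo} constructed global solutions near Maxwellian for the
Newtonian Vlasov-Maxwell-Boltzmann system on the torus. The Lorentz invariant system
was later treated by Guo and Strain \cite{GS}. It is harder because the Lorentz force
calls for momentum derivatives, and the usual formulas for a relativistic collision
behave badly when they are differentiated. The purpose of this paper is to prove
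their theorem without those formulas.

As in \cite{GS}, the physical constants are normalized to one. For $p\in\R^3$ let
$p^0=\sqrt{1+|p|^2}$ and $\hp=p/p^0$. The densities $F_\pm(t,x,p)$ of ions and
electrons, where $x\in\T^3=[-\pi,\pi]^3$, satisfy
\begin{equation}\label{rVMB}
\pa_tF_\pm+\hp\cdot\nabla_xF_\pm\pm(E+\hp\times B)\cdot\nabla_pF_\pm
=\CQ(F_\pm,F_++F_-).
\end{equation}
With $\rho=\int(F_+-F_-)\,dp$ and $\CJ=\int\hp\,(F_+-F_-)\,dp$, the fields obey
\begin{gather}
\pa_tE-\nabla_x\times B=-4\pi\CJ,\qquad \pa_tB+\nabla_x\times E=0,\label{maxwell}\\
\nabla_x\cdot E=4\pi\rho,\qquad\nabla_x\cdot B=0.\label{constraint}
\end{gather}
The collision operator is
\begin{gather}
\CQ(F,G)(p)=\int\{F(p')G(q')-F(p)G(q)\}\,d\mu_p,\notag\\
d\mu_p=\frac{s\,\sigma}{p^0}\,\delta(p^0+q^0-\pp-\qq)\,\delta^{(3)}(p+q-p'-q')\,
\frac{dq}{q^0}\frac{dp'}{\pp}\frac{dq'}{\qq}.\label{mu}
\end{gather}
Here $s=(p^0+q^0)^2-|p+q|^2=2(p^0q^0-p\cdot q+1)$, and we put $g=\sqrt{s-4}$.
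See \cite{dG,StrainCoord} for the reduction of \eqref{mu} to the coordinate
expressions used in \cite{GS}.

\medskip
\noindent\textbf{Hypothesis on the collision kernel.} The interaction is that of
hard balls: the cross section $\sigma$ is a positive constant, which we take to be $1$.
\medskip

The spatial mean $\bar B$ of $B$ does not depend on time, and we write
$\tilde B=B-\bar B$. We perturb the steady state $(J,J,0,\bar B)$ by setting
\[
F_\pm=J+\sqrt J f_\pm,\qquad J(p)=\frac{e^{-p^0}}{4\pi}.
\]
Since $J(p)J(q)=J(p')J(q')$ in a collision, \eqref{rVMB} is equivalent to the
following equation for $f=(f_+,f_-)$:
\begin{equation}\label{pert}
(\pa_t+\hp\cdot\nabla_x+V+L)f=S+\CN.
\end{equation}
The terms in it are
\begin{gather*}
(Vf)_\pm=\pm(E+\hp\times B)\cdot\nabla_pf_\pm,\qquad
S_\pm=\pm(E\cdot\hp)\sqrt J,\\
\CN_\pm=\pm\tfrac12(E\cdot\hp)f_\pm+\Gamma(f_\pm,f_++f_-),\\
(Lh)_\pm=-2\Gamma(h_\pm,\sqrt J)-\Gamma(\sqrt J,h_++h_-),
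\end{gather*}
where, for scalar functions $h_1$ and $h_2$,
\begin{equation}\label{Gamma}
\Gamma(h_1,h_2)=\int\sqrt{J(q)}\,\{h_1(p')h_2(q')-h_1(p)h_2(q)\}\,d\mu_p .
\end{equation}
The solution has the same masses, momentum and energy as the steady state when
\begin{equation}\label{cons}
\begin{gathered}
\iint f_\pm\sqrt J\,dp\,dx=0,\qquad
\iint p\,(f_++f_-)\sqrt J\,dp\,dx=-\frac1{4\pi}\int E\times B\,dx,\\
\iint p^0(f_++f_-)\sqrt J\,dp\,dx=-\frac1{8\pi}\int\big(|E|^2+|\tilde B|^2\big)\,dx.
\end{gathered}
\end{equation}

\subsection{The collision measure}

Let $d\mu=d\mu_p\,dp$, a measure in the variables $(p,q,p',q')$. By \eqref{mu} it is
invariant under each of the exchanges
\begin{equation}\label{sym}
p\leftrightarrow q,\qquad p'\leftrightarrow q',\qquad (p,q)\leftrightarrow(p',q').
\end{equation}
It is also invariant when one proper orthochronous Lorentz transformation is applied
to all four momenta, because $s$, $dp/p^0$ and the four-dimensional delta function
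are invariant \cite{dG}.

In particular the integral of the delta functions against $dp'dq'/(\pp\qq)$ may be
computed in the frame $p+q=0$. There it equals
$\int\delta(\sqrt s-2\pp)(\pp)^{-2}dp'=2\pi g/\sqrt s$. Hence
\begin{equation}\label{marg}
\int\phi(q)\,d\mu_p=4\pi\int v\,\phi(q)\,dq,\qquad v=\frac{g\sqrt s}{2p^0q^0}.
\end{equation}
We have $s\le4p^0q^0$, since $1+|p||q|\le p^0q^0$. Together with
$g^2\le g\sqrt s\le s$, this gives
\begin{equation}\label{moller}
1-\hp\cdot\hat q-\frac1{q^0}\le v\le2.
\end{equation}
Finally, all energies are at least $1$, so the conservation laws imply
\begin{equation}\label{supp}
\pp+\qq=p^0+q^0\le2\min\{p^0q^0,\pp\qq\},\qquad s\le4\pp\qq
\qquad\text{on }\operatorname{supp}\mu.
\end{equation}

\section{Statement of the main result}

Let $\pa^\gamma$ denote a derivative in $(t,x)$, let $\pa_\beta$ denote a derivative
in $p$, and let $\pa^\gamma_\beta=\pa^\gamma\pa_\beta$. Fix $\ell\ge0$ and put
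$w=(p^0)^\ell$. We write $\|\cdot\|$ for the norm of $L^2(\T^3\times\R^3)$ or of
$L^2(\T^3)$, and define
\[
\|u\|_n^2=\sum_{|\gamma|\le n}\|\pa^\gamma u\|^2,\qquad
\tn{f}_n^2=\sum_{|\gamma|+|\beta|\le n}\|w\,\pa^\gamma_\beta f\|^2.
\]
The instant energy is
\[
\CE_{n,\ell}(t)=\tn{f(t)}_n^2+\|E(t)\|_n^2+\|B(t)\|_n^2 ,
\]
where time derivatives at $t=0$ are computed from the equations. Let $\CH^n$ be the
Hilbert space of triples $U=(f,E,B)$ whose squared norm is the same sum with the time
derivatives left out.

\begin{theorem}[Guo and Strain \cite{GS}]\label{main}
Let $N\ge4$ and $\ell\ge0$. There is $M>0$ with the following property. If the data
$(f_0,E_0,B_0)$ satisfy \eqref{constraint}, \eqref{cons} and $\CE_{N,\ell}(0)\le M$,
then \eqref{pert}, \eqref{maxwell}, \eqref{constraint} have a unique solution in
$C([0,\infty);\CH^N)$, and
\[
\CE_{N,\ell}(t)\lesssim\CE_{N,\ell}(0),\qquad t\ge0.
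\]
The functions $F_\pm=J+\sqrt Jf_\pm$ solve \eqref{rVMB}, and they are nonnegative if
they are nonnegative at $t=0$.

If $k$ is a positive integer and $\CE_{N+k,\ell}(0)$ is small enough, then
\begin{equation}\label{decay}
\tn{f(t)}_N^2+\|E(t)\|_N^2+\|B(t)-\bar B\|_N^2\lesssim(1+t)^{-k}\,\CE_{N+k,\ell}(0).
\end{equation}
\end{theorem}

The only earlier proof that we know is the original one. Glassey and Strauss
\cite{GlS91} had found that, in their parametrization of a collision, the derivatives
of $p'$ and $q'$ grow with $p$. In the center of mass parametrization the derivatives
are singular at $p=\pm q$. Guo and Strain therefore split the integral along
$|p|^{1/m}\approx q^0$, with $m$ large. They use one parametrization on each side,
make a further change of variables on one of them, and estimate derivatives of all
orders in both. This splitting remains in use; see \cite{WXZ}. For the compact part of
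$L$, local existence, coercivity, the weighted energy estimate and the decay, their
proof draws on \cite{StrainSoft,Guo,SG04,DS,SG06}.

\subsection{Differentiation along Lorentz boosts}

To differentiate a collision integral in $p$, one has to say how $q$, $p'$ and $q'$
move when $p$ moves. We boost all four momenta together, which leaves $\mu$ unchanged.
When $p$ moves at unit speed, $p'$ and $q'$ then move at speeds $\pp/p^0$ and
$\qq/p^0$. By \eqref{supp} these ratios are at most $2q^0$, so all their powers are
absorbed by the factor $\sqrt{J(q)}$ in \eqref{Gamma}. This observation replaces the
splitting and the estimates in both frames.

The closest earlier result is the chain rule of Cao and Li \cite[Theorem 1.2]{CL},
\begin{equation}\label{CL}
p^0\pa_{p_j}\CQ(F,G)=\CQ(p^0\pa_{p_j}F,G)+\CQ(F,p^0\pa_{p_j}G)-\hp_j\CQ(F,G).
\end{equation}
They derive it from a relativistic Carleman representation and apply it near vacuum.
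Lemma \ref{boost} below is their identity for a general integrand, and we prove it
directly from the invariance of $\mu$. The related operators
$\pa_{p_j}+(q^0/p^0)\pa_{q_j}$ were used for the relativistic Landau kernel by Strain
and Guo \cite{SG04}.

The rest of the proof also becomes short. The integral part of $L$ is compact on
every weighted Sobolev space, by one crude kernel bound. The hierarchy of weighted
dissipation inequalities is replaced by a single damping inequality, whose source is
the unweighted energy. Only its third order case has to be coupled back to that energy.

Several ingredients are borrowed, although all are proved here. The macroscopic
equations and the use of time derivatives to make $L$ positive come from
\cite{Guo,SG04}. The spectral gap of $L$, and sharper kernel bounds than ours, go back
for one species to \cite{DE,GlS93}. The description of the collision invariants is
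classical \cite{CK}. Trading derivatives for powers of $t$ is a standard device for
equations with loss of regularity; compare \cite{HK,SG06}. Apart from textbook
analysis, the only result that we quote is the $L^2$ identity for linear transport
equations stated in Section \ref{sec:local}.

\subsection{Notation}

The norm and inner product of $L^2(\R^3_p)$ are $|\cdot|_2$ and
$\langle\cdot,\cdot\rangle$, and $(\cdot,\cdot)$ is the inner product belonging to
$\|\cdot\|$. The space $H^m_\ell$ has the norm
$|h|_{H^m_\ell}^2=\sum_{|\beta|\le m}|w\,\pa_\beta h|_2^2$. The bracket
$[\cdot,\cdot]$ of two operators is their commutator. We write $A\lesssim A'$ for
$A\le CA'$, and $A\approx A'$ if also $A'\lesssim A$. Constants may depend on $\ell$
and on the number of derivatives. We use without comment that $\hp$ and all its
derivatives are bounded, that $|\nabla w|\lesssim w$, and that
$|\pa_\beta\sqrt J|\lesssim\sqrt J$.

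\subsection{Organization of the paper}

Section \ref{sec:mom} treats the momentum derivatives of $\Gamma$, and
Section \ref{sec:lin} treats $L$. Theorem \ref{main} is proved in
Section \ref{sec:glob}.

\section{Momentum derivatives of the collision operator}\label{sec:mom}

The goal of this section is the following estimate.

\begin{theorem}\label{bilinear}
For every multi-index $\beta$ and all $h_1,h_2\in H^{|\beta|}_\ell$,
\[
|w\,\pa_\beta\Gamma(h_1,h_2)|_2\lesssim
\sum_{\beta_1+\beta_2\le\beta}|w\,\pa_{\beta_1}h_1|_2\,|w\,\pa_{\beta_2}h_2|_2 .
\]
\end{theorem}

The simultaneous boosts $\Lambda_\tau$ in the $j$th direction form the flow of the
vector field
\[
Z_j=p^0\pa_{p_j}+q^0\pa_{q_j}+\pp\pa_{p'_j}+\qq\pa_{q'_j}.
\]

\begin{lemma}\label{boost}
Let $\Phi(p,q,p',q')$ be smooth, and suppose that
$|\Phi|+|Z_j\Phi|\lesssim e^{-q^0/4}$ on $\operatorname{supp}\mu$, locally uniformly
in $p$. Then, in the sense of distributions,
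\[
\pa_{p_j}\int\Phi\,d\mu_p=\int Z_j\Big(\frac{\Phi}{p^0}\Big)\,d\mu_p .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^3)$ and $\Psi=\varphi(p)\Phi/p^0$. Both $\Psi$ and
$Z_j\Psi$ belong to $L^1(\mu)$, by \eqref{marg}. Since $\Lambda_\tau$ preserves $\mu$,
\[
0=\int(\Psi\circ\Lambda_1-\Psi)\,d\mu
=\int_0^1\!\!\int(Z_j\Psi)\circ\Lambda_\tau\,d\mu\,d\tau=\int Z_j\Psi\,d\mu .
\]
This is the claim, because $Z_j\Psi=(\pa_j\varphi)\Phi+\varphi Z_j(\Phi/p^0)$.
\end{proof}

For test functions $F$ and $G$, the choice $\Phi=F(p')G(q')-F(p)G(q)$ gives
\eqref{CL}. We now iterate the lemma.

\begin{lemma}\label{leibniz}
Let $(r_1,r_2)$ stand for either $(p',q')$ or $(p,q)$. If $h_1$ and $h_2$ are smooth
and bounded together with all their derivatives, then
\[
\pa_\beta\int\sqrt{J(q)}\,h_1(r_1)h_2(r_2)\,d\mu_p
=\sum_{\beta_1+\beta_2\le\beta}\int A^\beta_{\beta_1\beta_2}\,
(\pa_{\beta_1}h_1)(r_1)\,(\pa_{\beta_2}h_2)(r_2)\,d\mu_p .
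\]
The functions $A^\beta_{\beta_1\beta_2}(p,q,p',q')$ do not depend on $h_1,h_2$, and
$|A^\beta_{\beta_1\beta_2}|\lesssim e^{-q^0/4}$ on $\operatorname{supp}\mu$.
\end{lemma}

\begin{proof}
Let $y$ range over the constant $1$, the four energies, and the twelve components of
$p,q,p',q'$. Let $\CA$ be the algebra of polynomials in the ratios $y/p^0$. By
\eqref{supp}, $|y|/p^0\le2q^0$ on $\operatorname{supp}\mu$. Thus
$|a|\sqrt{J(q)}\lesssim e^{-q^0/4}$ there, for each $a\in\CA$.

Each $Z_jy$ is either zero or another $y$, and
\[
Z_j\Big(\frac y{p^0}\Big)=\frac{Z_jy}{p^0}-\frac y{p^0}\,\frac{p_j}{p^0}.
\]
Hence $Z_j\CA\subset\CA$. If $\Phi=a\sqrt{J(q)}\,h_1(r_1)h_2(r_2)$ with $a\in\CA$, then
\[
Z_j\Big(\frac\Phi{p^0}\Big)=\sqrt{J(q)}\,\Big\{
\Big(Z_j\Big(\frac a{p^0}\Big)-\frac{aq_j}{2p^0}\Big)h_1h_2
+\frac{ar_1^0}{p^0}(\pa_jh_1)h_2+\frac{ar_2^0}{p^0}h_1\pa_jh_2\Big\}.
\]
All three coefficients lie in $\CA$. Repeated use of Lemma \ref{boost} therefore gives
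the formula, with each $A^\beta_{\beta_1\beta_2}$ of the form $a\sqrt{J(q)}$, $a\in\CA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear}]
For both choices of $(r_1,r_2)$ we have $w(p)\lesssim w(r_1)w(r_2)$, by \eqref{supp}.
Also $\int e^{-q^0/2}d\mu_p\lesssim1$, by \eqref{marg} and \eqref{moller}. The
Cauchy-Schwarz inequality in $d\mu_p$ now gives, for measurable $u_1$ and $u_2$,
\begin{align*}
\int w^2(p)\Big(\int e^{-q^0/4}|u_1(r_1)u_2(r_2)|\,d\mu_p\Big)^2dp
&\lesssim\int|(wu_1)(r_1)|^2|(wu_2)(r_2)|^2\,d\mu\\
&\le8\pi\,|wu_1|_2^2\,|wu_2|_2^2 .
\end{align*}
In the last step we replaced $(r_1,r_2)$ by $(p,q)$, using \eqref{sym}, and applied
\eqref{marg}. With Lemma \ref{leibniz} this proves the theorem for
$h_1,h_2\in C_c^\infty$. The general case follows by density.
\end{proof}

\section{The linear estimates}\label{sec:lin}

Using the symmetry $p'\leftrightarrow q'$, we write $L=\nu-K$, where
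\begin{gather*}
\nu(p)=2\int J(q)\,d\mu_p,\qquad (Kh)_\pm=K_1(3h_\pm+h_\mp)-K_2(h_++h_-),\\
K_1u=\int\sqrt{J(q)J(q')}\,u(p')\,d\mu_p,\qquad
K_2u=\int\sqrt{J(p)J(q)}\,u(q)\,d\mu_p .
\end{gather*}
Lemma \ref{leibniz} with $h_1=1$ and $h_2=\sqrt J$ shows that $\nu$ and all its
derivatives are bounded. By \eqref{marg}, \eqref{moller} and the oddness of $\hat q$,
\begin{equation}\label{nu}
\nu(p)\ge\nu_0:=8\pi\int\Big(1-\frac1{q^0}\Big)J(q)\,dq>0.
\end{equation}

\begin{proposition}\label{compact}
For all $m\ge0$ and $\ell\ge0$, the operator $K$ is compact on $H^m_\ell$.
Consequently $L$ is bounded on $H^m_\ell$, and for every $\eta>0$
\begin{equation}\label{ehrling}
|Kh|_{H^m_\ell}\le\eta\,|h|_{H^m_\ell}+C_\eta|h|_2 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{leibniz}, $\pa_\beta K_iu$ is a finite sum of terms $T_i\pa_\alpha u$
with $\alpha\le\beta$, where
\begin{align*}
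T_1u&=\int A_1\,u(p')\,d\mu_p, & |A_1|&\lesssim e^{-(q^0+\qq)/4},\\
T_2u&=\int A_2\,u(q)\,d\mu_p, & |A_2|&\lesssim e^{-(p^0+q^0)/4}.
\end{align*}
It suffices to show that each $wT_iw^{-1}$ is compact on $L^2$. By \eqref{marg}, $T_2$
has a kernel of size $O(e^{-(p^0+q^0)/4})$, so $wT_2w^{-1}$ is Hilbert-Schmidt.

For $T_1$, put $z=p-p'\ne0$ and integrate out $q'=q+z$. The kernel is
\[
\mathsf k(p,p')=\frac1{p^0\pp}\int sA_1\,\delta(p^0+q^0-\pp-\qq)\,\frac{dq}{q^0\qq}.
\]
Let $(r,\vartheta,\zeta)$ be cylindrical coordinates for $q$ with axis $z$. Then
$(q^0)^2=1+r^2+\zeta^2$ and $(\qq)^2=(q^0)^2+2|z|\zeta+|z|^2$. So
$(q^0,\qq,\vartheta)$ are also coordinates, and
\[
\frac{dq}{q^0\qq}=\frac{dq^0\,d\qq\,d\vartheta}{|z|}.
\]
The delta function removes the integration in $\qq$. Since $s\le4\pp\qq$ and
$|z|\le q^0+\qq$, we have $s|A_1|\lesssim\pp e^{-|z|/8}e^{-q^0/8}$. Moreover
$w(p)\le(1+|z|)^\ell w(p')$. Therefore
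\[
\frac{w(p)}{w(p')}\,|\mathsf k(p,p')|\lesssim\frac{\phi(p-p')}{p^0},\qquad
\phi(z)=\frac{(1+|z|)^\ell e^{-|z|/8}}{|z|}\in L^1(\R^3)\cap L^2(\R^3).
\]
The part of this kernel with $|p|\le R$ is Hilbert-Schmidt. The remaining part has
operator norm $O(1/R)$, by Young's inequality. This proves compactness.

If \eqref{ehrling} failed, there would be unit vectors $h_j\in H^m_\ell$ with
$|Kh_j|_{H^m_\ell}>\eta+j|h_j|_2$. They would tend to zero in $L^2$, hence weakly in
$H^m_\ell$. Compactness would give $Kh_j\to0$ in $H^m_\ell$, a contradiction.
\end{proof}

Let $\bP$ be the orthogonal projection in $L^2(\R^3_p;\R^2)$ onto the six-dimensional
space of pairs
\begin{equation}\label{null}
h_\pm=(a_\pm+b\cdot p+cp^0)\sqrt J,\qquad a_\pm,c\in\R,\quad b\in\R^3,
\end{equation}
and write $h^\perp=h-\bP h$.

\begin{proposition}\label{gap}
We have $L\bP=0$ and $\langle Lh,h\rangle\gtrsim|h^\perp|_2^2$.
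\end{proposition}

\begin{proof}
Put $u=h/\sqrt J$. The symmetries \eqref{sym} show that $L$ is symmetric and that
\[
\langle Lh,h\rangle=\frac14\sum_{i,j\in\{+,-\}}\int J(p)J(q)\,
\big|u_i(p)+u_j(q)-u_i(p')-u_j(q')\big|^2\,d\mu .
\]
Thus $L\ge0$, and $Lh=0$ exactly when all four integrands vanish $\mu$-almost
everywhere. This is so for the pairs \eqref{null}. A compact perturbation does not
change the essential spectrum (Weyl's theorem), so the essential spectrum of $L=\nu-K$
lies in $[\nu_0,\infty)$. Hence $L$ is coercive on the orthogonal complement of its
kernel. It remains to show that $Lh=0$ implies \eqref{null}.

Take $(i,j)=(+,-)$ and exchange $p'$ with $q'$. This gives
$(u_+-u_-)(p')=(u_+-u_-)(q')$, so $u_+-u_-$ is constant. Now take $i=j=+$. Averaging
the functions $u_+\circ\Lambda$ against a smooth approximate identity on the Lorentz
group preserves the relation $u_+(p)+u_+(q)=u_+(p')+u_+(q')$. The averages are smooth,
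since the group acts transitively on momenta, and they converge to $u_+$ in
$L^1_{\rm loc}$. We may therefore assume that $u_+$ is smooth.

For $p\ne q$, the function $y\mapsto u_+(p+y)+u_+(q-y)$ is constant on the level
surface of $y\mapsto(p+y)^0+(q-y)^0$ through $y=0$. It follows that
\[
\nabla u_+(p)-\nabla u_+(q)=c(p,q)(\hp-\hat q)
\]
for a scalar $c(p,q)$. Summing this relation around a nondegenerate triangle of
velocities shows that its three sides carry the same scalar. Hence $c$ is constant,
$\nabla u_+=b+c\hp$, and \eqref{null} follows.
\end{proof}

\section{Global solution and rapid decay}\label{sec:glob}

Throughout this section $N\ge4$. We use the unweighted energy
\[
e_n=\|f\|_n^2+\frac1{4\pi}\big(\|E\|_n^2+\|\tilde B\|_n^2\big),
\]
which contains no momentum derivatives. The embeddings $H^2\subset L^\infty$ and
$H^1\subset L^4$ on $\T^3$ give, for functions with values in Hilbert spaces,
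\begin{equation}\label{prod}
\big\||u_1|\,|u_2|\big\|_{L^2_x}\lesssim\|u_1\|_{H^i_x}\|u_2\|_{H^j_x}
\qquad\text{for integers } i,j\ge0\text{ with } i+j\ge2.
\end{equation}
This inequality controls all the nonlinear terms.

\begin{lemma}\label{nonlin}
Let $n\ge3$ and $|\gamma|+|\beta|\le n$, and let $\psi(p)$ be a Schwartz function. Then
\begin{align}
\tn{\CN}_n+\|[w\pa^\gamma_\beta,V]f\|&\lesssim\sqrt{\CE_{n,\ell}}\;\tn{f}_n,\label{n1}\\
\|\CN\|_n+\|\langle Vf,\psi\rangle\|_n&\lesssim\sqrt{\CE_{n,\ell}}\;\|f\|_n.\label{n2}
\end{align}
These bounds remain true if time derivatives are left out on both sides. If $n\ge4$,
then also
\begin{equation}\label{n3}
\|[\pa^\gamma,V]f\|\lesssim\sqrt{\CE_{n,\ell}}\,\big(\sqrt{e_{n-1}}+\tn{f}_3\big).
\end{equation}
\end{lemma}

\begin{proof}
By the Leibniz rule and Theorem \ref{bilinear}, a derivative of $\CN$ is bounded by
products of two factors of orders $n_1$ and $n_2$, with $n_1+n_2\le n$. Apply
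\eqref{prod} with the indices $n-n_1$ and $n-n_2$. The same argument applies to
$\langle Vf,\psi\rangle=-\langle f,V\psi\rangle$.

In the commutator in \eqref{n1}, the term in which $V$ falls on $w$ is bounded by
taking the fields in $L^\infty$. In each other term, $j\ge1$ derivatives fall on
$E+\hp\times B$ and at most $n-j+1$ fall on $f$. Apply \eqref{prod} with the indices
$n-j$ and $j-1$.

In \eqref{n3} these $j$ derivatives are taken in $(t,x)$, so $B$ may be replaced by
$\tilde B$. If $j\le n-1$, the indices $n-1-j$ and $j-1$ give the bound
$\sqrt{e_{n-1}}\,\tn f_n$. If $j=n$, the second factor is $\nabla_pf$, and the indices
$0$ and $2$ give $\sqrt{e_n}\,\tn f_3$.
\end{proof}

\subsection{Local solutions}\label{sec:local}

We recall a standard fact about linear transport; see for example \cite{DL}. Let $W$ be
a bounded, divergence free vector field on $\T^3\times\R^3$, continuous in $t$ and
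uniformly Lipschitz in $(x,p)$. If $u,r\in L^\infty(0,T;L^2)$ and
$\pa_tu+W\cdot\nabla_{x,p}u=r$ in distributions, then
\begin{equation}\label{transport}
u\in C([0,T];L^2),\qquad\|u(t)\|^2=\|u(0)\|^2+2\int_0^t(r,u)\,d\tau.
\end{equation}
This applies to $W=(\hp,\pm(E+\hp\times B))$ whenever $E,B\in C([0,T];H^3)$. The
corresponding statement for \eqref{maxwell} follows from Fourier series. These two facts
justify all the energy identities below, including those of top order.

\begin{theorem}\label{local}
There is $T_0>0$ such that \eqref{pert}, \eqref{maxwell} have a solution in
$C([0,T_0];\CH^N)$ for all data with $\|U_0\|_{\CH^N}\le1$. On any interval, a solution
in $C([0,T];\CH^N)$ is determined by its data, and $\CE_{N,\ell}$ is finite and
continuous along it. If \eqref{constraint} and \eqref{cons} hold at $t=0$, they hold on
$[0,T]$. The same is true of the inequalities $F_\pm\ge0$.
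\end{theorem}

\begin{proof}
\emph{Existence and uniqueness.} Consider the closed subset of $C([0,T_0];\CH^0)$ on
which $\sup_t\|U\|_{\CH^N}\le2$. By interpolation its elements are continuous in
$\CH^{N-1}$. Given $U^*$ in this set, let $U$ solve the linear problem
\[
(\pa_t+\hp\cdot\nabla_x+V^*)f=S^*+\CN^*-Lf^*,\qquad U(0)=U_0,
\]
together with \eqref{maxwell} with current $\CJ^*$. Starred terms are computed from
$U^*$. By \eqref{n1} and Proposition \ref{compact}, the sources are bounded in $\CH^N$.
Differentiating in $(x,p)$ and using \eqref{n1} for the commutators, we get
\[
\frac d{dt}\|U\|_{\CH^N}^2\lesssim1+\|U\|_{\CH^N}^2 .
\]
To construct $f$, first smooth the coefficients, the source and the data, and cut off
the last two in $p$. Then solve along characteristics and pass to a weak limit with this
bound. By \eqref{transport}, applied to each weighted derivative, $U$ is continuous in
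$\CH^N$. For two inputs, \eqref{prod} with the indices $0$ and $2$ gives
\[
\frac d{dt}\|U_1-U_2\|_{\CH^0}^2\lesssim\|U_1-U_2\|_{\CH^0}^2+\|U_1^*-U_2^*\|_{\CH^0}^2 .
\]
So for small $T_0$ the map $U^*\mapsto U$ sends the set into itself and is a
contraction. Its fixed point is the solution. The last inequality, with $U_i^*=U_i$,
also gives uniqueness.

Differentiating the equations in $t$ and using \eqref{prod} shows successively that
$\pa_t^jU\in C([0,T];\CH^{N-j})$ for $1\le j\le N$. Hence $\CE_{N,\ell}$ is continuous.

\emph{Conservation laws.} By \eqref{sym}, the right side of \eqref{rVMB} is orthogonal
to every pair $a_\pm+b\cdot p+cp^0$. Thus both masses are constant, and
$\pa_t\rho+\nabla_x\cdot\CJ=0$, which propagates \eqref{constraint}. The momentum and
energy of the particles change at the rates $\int(\rho E+\CJ\times B)\,dx$ and
$\int E\cdot\CJ\,dx$. By \eqref{maxwell} and \eqref{constraint}, the corresponding right
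sides in \eqref{cons} change at the same rates.

\emph{Nonnegativity.} Let $G_\pm=\max\{-F_\pm,0\}$, $G=G_++G_-$ and $H=|F_+|+|F_-|$.
Multiply \eqref{rVMB} by $-\mathbf 1_{\{F_\pm<0\}}$, integrate, and sum over the two
signs. The transport terms integrate to zero, so
\begin{align*}
\frac d{dt}\iint G\,dp\,dx
&\le\iint\{G(p')H(q')+H(p')G(q')+G(p)H(q)\}\,d\mu\,dx\\
&\le24\pi\Big(\sup_x\int H\,dp\Big)\iint G\,dp\,dx,
\end{align*}
by \eqref{sym}, \eqref{marg} and \eqref{moller}. The supremum is bounded on $[0,T]$
because $f$ is bounded in $H^2_xL^2_p$. By Gronwall's inequality, $G$ vanishes if it
vanishes initially.
\end{proof}

From now on we consider a solution in $C([0,T];\CH^N)$ that satisfies
\eqref{constraint}, \eqref{cons} and
\begin{equation}\label{small}
\CE_{N,\ell}(t)\le M_0,\qquad 0\le t\le T.
\end{equation}
The constant $M_0\le1$ depends only on $N$ and $\ell$, and it will be decreased finitely
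many times.

\subsection{Positivity of \texorpdfstring{$L$}{L}}

Along such a solution, $L$ controls all of $f$, and it controls the fields with the loss
of one derivative.

\begin{theorem}\label{positive}
If $M_0$ is small enough and $4\le n\le N$, then
\[
\sum_{|\gamma|\le n}(L\pa^\gamma f,\pa^\gamma f)\gtrsim\|f\|_n^2+e_{n-1}.
\]
\end{theorem}

\begin{proof}
Put $\CR=\|f^\perp\|_n+\sqrt{M_0e_{n-1}}$. We shall prove that
\begin{equation}\label{goal}
\|f\|_n+\|E\|_{n-1}+\|\tilde B\|_{n-1}\lesssim\CR .
\end{equation}
For small $M_0$ the second term of $\CR$ is absorbed by the left side, and
Proposition \ref{gap} then gives the theorem.

Write $\bP f$ in the form \eqref{null}, with coefficients depending on $(t,x)$, and let
$\nabla=\nabla_x$. Equation \eqref{pert} becomes
\begin{multline*}
\Big\{\pa_ta_\pm+\hp\cdot(\nabla a_\pm\mp E)+p\cdot(\pa_tb+\nabla c)
+\sum_{i,j}\frac{p_ip_j}{p^0}\pa_{x_i}b_j+p^0\pa_tc\Big\}\sqrt J\\
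=\big(\CN-Vf-(\pa_t+\hp\cdot\nabla+L)f^\perp\big)_\pm .
\end{multline*}
The functions $1$, $\hp_i$, $p_i$, $p_ip_j/p^0$ $(i\le j)$ and $p^0$ are linearly
independent. To see this, multiply a linear relation by $p^0$ and use that $p^0$ is not
a rational function. Each coefficient on the left is therefore the inner product of the
right side with a fixed Schwartz function of $p$. By \eqref{n2} at order $n-1$,
\begin{multline}\label{macro}
\|\pa_ta_\pm\|_{n-1}+\|\nabla a_\pm\mp E\|_{n-1}+\|\pa_tb+\nabla c\|_{n-1}\\
+\|\pa_{x_i}b_j+\pa_{x_j}b_i\|_{n-1}+\|\pa_tc\|_{n-1}\lesssim\CR .
\end{multline}

Integration by parts gives the two identities
\begin{gather*}
\sum_{i,j}\|\pa_{x_i}b_j+\pa_{x_j}b_i\|^2=2\|\nabla b\|^2+2\|\nabla\cdot b\|^2,\\
\sum_\pm\|\nabla a_\pm\mp E\|^2
=\sum_\pm\|\nabla a_\pm\|^2+2\|E\|^2+2(a_+-a_-,\nabla\cdot E).
\end{gather*}
The last term is nonnegative, since $\nabla\cdot E=4\pi(a_+-a_-)\int J\,dp$ by
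\eqref{constraint}. All of this remains true after applying $\pa^\gamma$ with
$|\gamma|\le n-1$. Hence
\[
\|\nabla b\|_{n-1}+\|\nabla a_\pm\|_{n-1}+\|E\|_{n-1}\lesssim\CR.
\]
Next, $\nabla c$ has mean zero and
$\nabla^2c=\nabla(\pa_tb+\nabla c)-\pa_t\nabla b$. Poincar\'e's inequality gives
\[
\|\nabla c\|_{n-1}\lesssim\|\nabla\pa_tc\|_{n-2}+\|\nabla^2c\|_{n-2}\lesssim\CR,
\]
and then $\|\pa_tb\|_{n-1}\lesssim\CR$ by \eqref{macro}.

We have now bounded all derivatives of $a_\pm,b,c$ of orders $1$ to $n$. Their spatial
means are fixed linear combinations of the right sides in \eqref{cons}, and so they are
$O(\sqrt{M_0e_0})$. Poincar\'e's inequality yields $\|f\|_n\lesssim\CR$.

Finally $\tilde B$ is divergence free with mean zero, so \eqref{maxwell} implies
\[
\|\tilde B\|_{n-1}\lesssim\|\pa_tB\|_{n-2}+\|\nabla\times B\|_{n-2}
\lesssim\|E\|_{n-1}+\|f\|_{n-2}\lesssim\CR .
\]
This proves \eqref{goal}.
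\end{proof}

\subsection{Global solutions}

The theorem will follow from the next two inequalities.

\begin{proposition}\label{energy}
If $M_0$ is small enough, there are functionals $X_n\approx\tn f_n^2$ and constants
$C,\delta,\theta>0$, independent of $T$, such that, with $Y_n=e_n+\theta X_3$,
\begin{align}
X_n'+\delta X_n&\le Ce_n, &&3\le n\le N,\label{damp}\\
Y_n'+\delta Y_{n-1}&\le0, &&4\le n\le N.\label{lyap}
\end{align}
\end{proposition}

\begin{proof}
For $0<\kappa\le1$ let
\[
X_n=\sum_{|\gamma|+|\beta|\le n}\kappa^{2|\beta|}\|w\,\pa^\gamma_\beta f\|^2 .
\]
By \eqref{pert}, the function $u=w\,\pa^\gamma_\beta f$ satisfies
\begin{multline*}
(\pa_t+\hp\cdot\nabla_x+V+\nu)u=-w\,[\pa_\beta,\hp\cdot\nabla_x+\nu]\,\pa^\gamma f\\
+w\,\pa^\gamma_\beta(Kf+S+\CN)-[w\pa^\gamma_\beta,V]f .
\end{multline*}
The first term on the right involves, with bounded coefficients, only weighted
derivatives of total order at most $n$ and of order less than $|\beta|$ in $p$. Its norm
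is thus at most $C\kappa^{1-|\beta|}\sqrt{X_n}$. By \eqref{ehrling} and \eqref{n1}, the
other terms have norm at most $C(\eta+\sqrt{M_0})\tn f_n+C_\eta\sqrt{e_n}$. Since
$\tn f_n\le\kappa^{-n}\sqrt{X_n}$, it follows from \eqref{transport} and \eqref{nu} that
\[
\tfrac12X_n'+\nu_0X_n\le
C\big\{\kappa+\kappa^{-n}(\eta+\sqrt{M_0})\big\}X_n+C_\eta\sqrt{e_nX_n},
\]
with $C$ independent of $\kappa$ and $\eta$. Choose $\kappa$ small, and then $\eta$ and
$M_0$ small. Young's inequality gives \eqref{damp}.

Next apply $\pa^\gamma$ to \eqref{pert} and \eqref{maxwell}, without weights. The term
$(\pa^\gamma S,\pa^\gamma f)=(\pa^\gamma E,\pa^\gamma\CJ)$ cancels against the current in
the Maxwell system, and we obtain
\[
\tfrac12e_n'+\sum_{|\gamma|\le n}(L\pa^\gamma f,\pa^\gamma f)
=\sum_{|\gamma|\le n}\big(\pa^\gamma\CN-[\pa^\gamma,V]f,\ \pa^\gamma f\big).
\]
By \eqref{n2} and \eqref{n3}, the right side is at most
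$C\sqrt{M_0}\,(\|f\|_n^2+e_{n-1}+X_3)$. Theorem \ref{positive} absorbs the first two of
these terms, so for some $\delta_1>0$
\[
e_n'+\delta_1e_{n-1}\le C\sqrt{M_0}\,X_3 .
\]
Add $\theta$ times the case $n=3$ of \eqref{damp}, and note that $e_3\le e_{n-1}$.
Choosing first $\theta$ and then $M_0$ small, and decreasing $\delta$, we get
\eqref{lyap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under \eqref{small}, inequality \eqref{lyap} gives $e_N(t)\le Y_N(t)\le Y_N(0)$, and
\eqref{damp} gives
\begin{equation}\label{duhamel}
X_N(t)\le e^{-\delta t}X_N(0)+C\int_0^te^{-\delta(t-\tau)}e_N(\tau)\,d\tau .
\end{equation}
Since $\CE_{N,\ell}\approx X_N+e_N+|\bar B|^2$, we conclude that
$\CE_{N,\ell}(t)\le C_1\CE_{N,\ell}(0)$, with $C_1\ge1$ independent of $T$. Take
$M=M_0/(2C_1)$. By continuity, \eqref{small} and this bound hold for as long as the
solution exists. In particular $\|U(t)\|_{\CH^N}\le1$, so Theorem \ref{local} continues
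the solution for all time. It also gives uniqueness, the constraints and nonnegativity.

For the decay, apply all of the above with $N+k$ in place of $N$. By \eqref{lyap},
\[
\frac d{dt}\sum_{j=0}^k\frac{(\delta t)^j}{j!}Y_{N+k-j}
\le\delta\sum_{j=0}^{k-1}\frac{(\delta t)^j}{j!}Y_{N+k-j-1}
-\delta\sum_{j=0}^{k}\frac{(\delta t)^j}{j!}Y_{N+k-j-1}\le0 .
\]
Every $Y_{N+k-j}$ in the sum on the left is at least $e_N$. Therefore
\[
(1+t)^ke_N(t)\lesssim Y_{N+k}(0)\lesssim\CE_{N+k,\ell}(0).
\]
By \eqref{duhamel}, $X_N$ decays at the same rate. This proves \eqref{decay}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} C. Cao and X. Li,
\emph{Global stability of vacuum for the relativistic Vlasov-Maxwell-Boltzmann system},
preprint (2026), arXiv:2601.04018.

\bibitem{CK} C. Cercignani and G. M. Kremer,
\emph{The relativistic Boltzmann equation: theory and applications},
Birkh\"auser, Basel, 2002.

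\bibitem{dG} S. R. de Groot, W. A. van Leeuwen and Ch. G. van Weert,
\emph{Relativistic kinetic theory}, North-Holland, Amsterdam, 1980.

\bibitem{DL} R. J. DiPerna and P.-L. Lions,
\emph{Ordinary differential equations, transport theory and Sobolev spaces},
Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{DS} R. Duan and R. M. Strain,
\emph{Optimal large-time behavior of the Vlasov-Maxwell-Boltzmann system in the whole
space}, Comm. Pure Appl. Math. \textbf{64} (2011), 1497--1546.

\bibitem{DE} M. Dudy\'nski and M. L. Ekiel-Je\.zewska,
\emph{On the linearized relativistic Boltzmann equation. I. Existence of solutions},
Comm. Math. Phys. \textbf{115} (1988), 607--629.

\bibitem{GlS91} R. T. Glassey and W. A. Strauss,
\emph{On the derivatives of the collision map of relativistic particles},
Transport Theory Statist. Phys. \textbf{20} (1991), 55--68.

\bibitem{GlS93} R. T. Glassey and W. A. Strauss,
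\emph{Asymptotic stability of the relativistic Maxwellian},
Publ. Res. Inst. Math. Sci. \textbf{29} (1993), 301--347.

\bibitem{Guo} Y. Guo,
\emph{The Vlasov-Maxwell-Boltzmann system near Maxwellians},
Invent. Math. \textbf{153} (2003), 593--630.

\bibitem{GS} Y. Guo and R. M. Strain,
\emph{Momentum regularity and stability of the relativistic Vlasov-Maxwell-Boltzmann
system}, Comm. Math. Phys. \textbf{310} (2012), 649--673; arXiv:1012.1158.

\bibitem{HK} T. Hosono and S. Kawashima,
\emph{Decay property of regularity-loss type and application to some nonlinear
hyperbolic-elliptic system}, Math. Models Methods Appl. Sci. \textbf{16} (2006),
1839--1859.

\bibitem{StrainSoft} R. M. Strain,
\emph{Asymptotic stability of the relativistic Boltzmann equation for the soft
potentials}, Comm. Math. Phys. \textbf{300} (2010), 529--597.

\bibitem{StrainCoord} R. M. Strain,
\emph{Coordinates in the relativistic Boltzmann theory},
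Kinet. Relat. Models \textbf{4} (2011), 345--359.

\bibitem{SG04} R. M. Strain and Y. Guo,
\emph{Stability of the relativistic Maxwellian in a collisional plasma},
Comm. Math. Phys. \textbf{251} (2004), 263--320.

\bibitem{SG06} R. M. Strain and Y. Guo,
\emph{Almost exponential decay near Maxwellian},
Comm. Partial Differential Equations \textbf{31} (2006), 417--429.

\bibitem{WXZ} Y. Wang, H. Xiong and H. Zhang,
\emph{Hydrodynamic limit and Newtonian limit from the relativistic
Vlasov-Maxwell-Boltzmann system to the classical Euler-Poisson system},
preprint (2026), arXiv:2605.16382.

\end{thebibliography}

\end{document}
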